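\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Shorter Korobov-type exponential sums for composite moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathbb{N}_P}

\begin{document}

\begin{abstract}
We bound $\sum_{n=1}^N e^{2\pi i ab^n/m}$ for very small $N$. For $m$ built from a fixed set of primes, Vandehey found cancellation once $\log N$ is about $\log m/\log\log m$. We lower this to $(\log m)^{2/3}$, the range Korobov obtained for prime powers, with absolute constants and a best possible condition on the base. We also obtain cancellation for $\log N\ge(\log m)^{1-\delta(\theta)}$ when the given primes account only for a factor $m^\theta$ and the rest of $m$ is arbitrary. For almost all integers $m$ we reach the exponent $1/2$. Applications to digits and to normal numbers follow.
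\end{abstract}

\maketitle

\section{Introduction}

Let $b\ge2$ and $m\ge 2$ be coprime integers, let $a$ be coprime to $m$, and write $e(z)=e^{2\pi iz}$. Our subject is the Korobov-type exponential sum
\[
S(a,m,N)=\sum_{n=1}^N e\left(\frac am b^n\right),
\]
which governs the first $N$ base-$b$ digits of $a/m$. We measure its length by
\[
r=\frac{\log m}{\log N}.
\]

When $m$ is a power of a fixed odd prime, Korobov \cite{Korobov} saved a factor $N^{c/r^2}$ over the trivial bound, so cancellation begins near $\log N=(\log m)^{2/3}$. For recent work with such moduli see \cite{KMS}. Bourgain \cite{Bourgain1} treated general $m$, under hypotheses on multiplicative orders, with a saving that deteriorates very rapidly as $r$ grows. For subgroups modulo a prime he reached $r\le c\log\log m$ \cite{Bourgain2}.

Let $P$ be a non-empty finite set of primes, none dividing $b$, and let $\NP$ be the set of positive integers with no prime factor outside $P$. By a differencing argument, Vandehey \cite{Vandehey} saved $N^{2^{-r-O(1)}}$ for every $m\in\NP$. This is useful for $r$ up to about $\log_2\log m$.

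We strengthen Vandehey's theorem in two ways: the exponent becomes polynomial in $1/r$, and most of the modulus may be left unrestricted. Following his notation, put
\begin{equation}\label{eq:QM}
Q=\prod_{p\in P}p,\qquad \tau=2\ord(b,Q),\qquad M=\prod_{p\in P}p^{v_p(b^\tau-1)},
\end{equation}
where $v_p$ is the $p$-adic valuation and $\ord(b,Q)$ is the order of $b$ modulo $Q$.

\begin{thm}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $m\in\NP$, $\gcd(a,m)=1$, $N\le m$, and
\begin{equation}\label{eq:hyp}
\log N\ge 10^4\max\left\{\log Q,\ \frac{(\log M)^2}{\log m}\right\}.
\end{equation}
Then
\begin{equation}\label{eq:main1}
|S(a,m,N)|\le CN\exp\left(-c\frac{(\log N)^3}{(\log m)^2}\right)=CN^{1-c/r^2}.
\end{equation}
If $K$ is a positive integer with $m\mid M^K$, then also
\begin{equation}\label{eq:main2}
|S(a,m,N)|\le CN\exp\left(-c\frac{(\log N)^2}{K\log m\,(\log\log m)^2}\right).
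\end{equation}
\end{thm}

Here $P$ and $b$ may vary with $m$. For prime powers, \eqref{eq:main1} is Korobov's bound, but he needs $\log N\gg\log M$. The weaker requirement $\log N\gg(\log M)^2/\log m$ is optimal up to the constant. For suitable large bases, \eqref{eq:main2} gives the entire range of cancellation, which extends to $\log N=(\log m)^{3/5+\epsilon}$. Both facts are shown in Section \ref{sec:sharp}.

\begin{cor}\label{cor:fixed}
Fix $b$ and $P$. Then \eqref{eq:main1} holds for all $m\in\NP$ and $2\le N\le m$, with $C=C(b,P)$. For each $\epsilon>0$ there is a $B$ such that $|S(a,m,N)|\le\epsilon N$ whenever $m\in\NP$, $m\ge B$ and $\log N\ge B(\log m)^{2/3}$.
\end{cor}

The next theorem drops the hypothesis $m\in\NP$. By the $P$-part of $m$ we mean its largest divisor in $\NP$.

\begin{thm}\label{thm:cofactor}
For each $0<\theta\le1$ there are $A,C,c>0$, depending only on $\theta$, with the following property. Suppose that $\gcd(ab,m)=1$, that the $P$-part of $m$ is at least $m^\theta$, and that $M^C\le N\le m$. Then
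\[
|S(a,m,N)|\le CN^{1-c/r^A}.
\]
If $\theta>1/2$, one may replace $r^A$ by $r^3(\log 2r)^2$.
\end{thm}

Nothing is assumed about the remaining factor of $m$, or about the order of $b$ modulo that factor. For fixed $b$ and $P$, cancellation begins near $\log N=(\log m)^{1-1/(A+1)}$, and by $(\log m)^{3/4+\epsilon}$ when $\theta>1/2$. These ranges are still much wider than Vandehey's. The theorem covers $m=3^k\ell$ for every $\ell\le 3^{100k}$ coprime to $b$, when $3\nmid b$. It also covers factorials (Remark \ref{rem:factorial}).

For a typical modulus we can pass below the exponent $2/3$.

\begin{thm}\label{thm:typical}
Fix $b$. There is a set of integers of density zero such that, for every $m$ outside it and coprime to $b$, every $a$ coprime to $m$, and every $N\le\exp((\log m)^{9/10})$,
\[
|S(a,m,N)|\le CN\exp\left(-c\frac{(\log N)^2}{\log m}\right),
\]
where $C,c>0$ are absolute.
\end{thm}

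We have not been able to lower the exponent $2/3$ for a fixed base and every $m\in\NP$. Section \ref{sec:questions} identifies an estimate that would do so.

Several of our tools are borrowed. Theorem \ref{thm:main} uses Vinogradov's bilinear method, as Korobov did. The analogous passage from prime powers to moduli with small radical was made for character sums by Iwaniec \cite{Iwaniec}; see also Banks and Shparlinski \cite{BS}. What we add is a choice of degree adapted to the exponents in $m$ and $M$. For Theorem \ref{thm:cofactor}, we use Vinogradov's mean value theorem to build well-spread residues out of few powers of $b$. Bourgain's multilinear theorem is then needed only with parameters independent of $r$. Our removal of the cofactor is in the spirit of \cite[Corollary 8.31]{Bourgain1}. Theorem \ref{thm:typical} uses the divisor-counting device of Erd\H{o}s and Murty \cite{EM}.

Section \ref{sec:prior} collects earlier results, and Section \ref{sec:averaging} contains the lemmas common to all the proofs. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:iteration} removes the cofactor by an iteration, and Section \ref{sec:general} completes the proofs of Theorems \ref{thm:cofactor} and \ref{thm:typical}. The applications are in Section \ref{sec:applications}.

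Constants implied by $O(\cdot)$ and $\ll$ are absolute unless we say otherwise. We write $x_+=\max(x,0)$. All random variables take finitely many values.

\section{Prior results}\label{sec:prior}

\subsection{On powers of $b$}
By \eqref{eq:QM} we have $\tau\le 2Q$ and $Q\mid M$, and $8\mid M$ if $2\in P$. For $p\in P$ and $w\in\NP$, let $\lambda_p$ be the $p$-adic logarithm of $b^{\tau w}$. The standard properties of the $p$-adic logarithm and exponential give
\begin{equation}\label{eq:padic}
v_p(b^{\tau w}-1)=v_p(\lambda_p)=v_p(Mw),\qquad
b^{\tau wz}=\sum_{j\ge0}\frac{\lambda_p^j}{j!}z^j\quad(z\in\Z).
\end{equation}
The coefficients of this series are $p$-adic integers.

\subsection{Vinogradov's mean value theorem}
Let $J_{s,k}(Y)$ count the solutions in integers $1\le x_i\le Y$ of
\[
x_1^j+\dots+x_s^j=x_{s+1}^j+\dots+x_{2s}^j\qquad(1\le j\le k).
\]
We need a form that is uniform in the degree.

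\begin{thm}[see {\cite[Chapter VI]{Karatsuba}}]\label{thm:VMVT}
There is an absolute constant $C_1$ such that, for integers $k\ge2$, $\ell\ge1$, $Y\ge1$ and $s=k\ell$,
\[
Y^{-2s}J_{s,k}(Y)\le(2s)^{C_1ks}\,Y^{-k(k+1)/2+k^2\exp(-\ell/k)}.
\]
\end{thm}

\subsection{Bourgain's bound}

\begin{thm}[Bourgain \cite{Bourgain1}]\label{thm:Bourgain}
For each $\gamma\in(0,1)$ there are $\epsilon,\delta\in(0,1)$ and $\nu\in\mathbb N$ such that the following holds for every modulus $q$. Let $U_1,\dots,U_\nu$ be independent random elements of $\Z/q\Z$ with
\[
\Pr(U_i\equiv z \bmod d)<d^{-\gamma}\qquad\text{for all $z$ and all }d\mid q,\ d>q^\epsilon.
\]
Then $\E\,e(aU_1\cdots U_\nu/q)\ll_\gamma q^{-\delta}$ whenever $\gcd(a,q)=1$.
\end{thm}

This is often stated for variables uniform on sets. The general case follows from that case with $\gamma/2$ in place of $\gamma$. Indeed, write the law $\mu$ of $U_i$ as $\int_0^1 1_{A_t}\,dt$, where $A_t=\{\mu>t\}$. The $t$ with $t<q^{-2}$ or $t|A_t|\le q^{-\gamma\epsilon/2}$ carry mass at most $q^{-1}+2q^{-\gamma\epsilon/2}\log q$. For any other $t$, a class modulo $d>q^\epsilon$ contains fewer than $d^{-\gamma}/t<d^{-\gamma/2}|A_t|$ elements of $A_t$.

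\section{The averaging lemmas}\label{sec:averaging}

If $x$ is a random integer in $[0,H]$, shifting the range of summation by $x$ gives
\begin{equation}\label{eq:shift}
|S(a,m,N)|\le\sum_{n=1}^N\left|\E\,e\left(\frac{ab^n}{m}b^x\right)\right|+2H.
\end{equation}

For a random element $V$ of $\Z^k$, put
\[
V^{(s)}=V_1+\dots+V_s-V_{s+1}-\dots-V_{2s},
\]
where the $V_i$ are independent copies of $V$. By Cauchy--Schwarz, no value of $V^{(s)}$ is more likely than $0$. The same is true after reduction to any modulus.

\begin{lem}\label{lem:holder}
Let $\Phi$ be a real multilinear form on $(\Z^k)^n$. Let $V_1,\dots,V_n$ be independent copies of $V$, and let $U_1,\dots,U_n$ be independent copies of $V^{(s)}$. Then
\[
|\E\,e(\Phi(V_1,\dots,V_n))|^{(2s)^n}\le\E\,e(\Phi(U_1,\dots,U_n)).
\]
\end{lem}

\begin{proof}
If $W$ is independent of $V_1$ and $U_1$, then H\"older's inequality gives
\[
|\E\,e(\Phi(V_1,W))|^{2s}\le\E_W|\E_{V_1}e(\Phi(V_1,W))|^{2s}=\E\,e(\Phi(U_1,W)).
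\]
Do this in each argument in turn.
\end{proof}

When $\gcd(a,q)=1$, the $q\times q$ matrix $(e(auv/q))$ has operator norm $\sqrt q$. So for independent copies $U_1,U_2$ of a random integer $U$,
\begin{equation}\label{eq:bilinear}
|\E\,e(aU_1U_2/q)|\le\sqrt q\,\max_z\Pr(U\equiv z\bmod q).
\end{equation}
The vector form of this inequality gives Vinogradov's estimate for double sums.

\begin{lem}\label{lem:double}
Let $\ell\ge k\ge2$ and $Y\ge 1$ be integers, and put $s=k\ell$. For $1\le j\le k$ let $\alpha_j$ be a rational with reduced denominator $q_j$. Then
\[
T:=\frac1{Y^2}\sum_{x,y=1}^Ye\Big(\sum_{j=1}^k\alpha_jx^jy^j\Big)
\ll\Big(Y^{k^2\exp(-\ell/k)}\prod_{j=1}^k\omega_j\Big)^{1/(4s^2)},
\]
where $\omega_j=\min\{1,\ q_j^{-1/2}+q_j^{1/2}Y^{-j}\}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:holder} with $\Phi(u,v)=\sum\alpha_ju_jv_j$ and $V=(x,\dots,x^k)$, where $x$ is uniform on $\{1,\dots,Y\}$. The law of $V^{(s)}$ is supported on the box $|u_j|\le sY^j$. Its squared $\ell^2$ norm is at most its largest value, $Y^{-2s}J_{s,k}(Y)$. Hence
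\[
|T|^{4s^2}\le Y^{-2s}J_{s,k}(Y)\prod_{j=1}^k\|F_j\|,\qquad F_j=(e(\alpha_juv))_{|u|,|v|\le sY^j}.
\]
The matrix $F_j$ has at most $3sY^j$ rows, so $\|F_j\|\le3sY^j$. Cutting it into blocks of side at most $q_j$ shows that $\|F_j\|\le\sqrt{q_j}\,(3sY^j/q_j+1)$ as well. Thus $\|F_j\|\le3sY^j\omega_j$. Now use Theorem \ref{thm:VMVT}. The $4s^2$-th root of $(2s)^{C_1ks}(3s)^k$ is bounded because $s\ge k^2$.
\end{proof}

\section{Moduli in $\NP$}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}
Put $Y=\lfloor N^{1/64}\rfloor$, $h=\log Y$, $L=\log m$ and $\mu=\log M$. Then $h\ge(\log N)/128$, and the hypotheses give
\begin{equation}\label{eq:sizes}
h\ge2\log Q,\qquad \max(h,\mu)\le\tfrac18\sqrt{Lh}\le L/64.
\end{equation}

We first choose the degree. For real $t\ge0$ let
\[
\phi(t)=\sum_{p\in P}\big(v_p(m)-t\,v_p(M)\big)_+\log p,
\]
and let $k$ be the least positive integer with $\phi(k)\le kh$. Since $\phi(k)\ge L-k\mu$, we have $k\ge L/(h+\mu)\ge32$. By minimality, $(k-1)h<\phi(k-1)\le L$. Therefore
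\[
\kappa:=\frac{kh}{2L}\le1.
\]
We will prove that
\begin{equation}\label{eq:master}
\frac{|S(a,m,N)|}N\ll\exp\left(-\frac{c\,\kappa h}{k^2\log^2(1024/\kappa)}\right)+N^{-1/2}.
\end{equation}
Since $\kappa\log^2(1024/\kappa)\ll1$ and $\kappa^2h/k^2=h^3/(4L^2)$, this implies \eqref{eq:main1}. If $m\mid M^K$, then $k\le K$. As $\kappa h/k^2=h^2/(2kL)$ and $\kappa\ge1/L$, we get \eqref{eq:main2} too. The bound \eqref{eq:master} is trivial unless $h^2\ge kL\ge k^2h/2$, so we may assume $k\le\sqrt{2h}\le Y^{1/2}$.

Next we reduce to a polynomial phase. Define $w\in\NP$ by
\[
v_p(w)=1+\left\lceil\frac{(v_p(m)-k\,v_p(M))_+}{k}\right\rceil\qquad(p\in P).
\]
Then $\log w\le h+2\log Q\le2h$. We apply \eqref{eq:shift} with the shift $\tau wxy$, where $x,y$ are independent and uniform on $\{1,\dots,Y\}$. This shift is at most $Y^5\le N^{1/2}$. For $j\ge k$, the coefficients in \eqref{eq:padic} satisfy
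\[
v_p(\lambda_p^j/j!)\ge k\,(v_p(Mw)-1)\ge v_p(m).
\]
Choose integers $c_j$ with $c_j\equiv\lambda_p^j/j!\pmod{p^{v_p(m)}}$ for all $p\in P$. Then each term of the sum in \eqref{eq:shift} is a quantity $|T|$ from Lemma \ref{lem:double}, with $\alpha_j=ab^nc_j/m$. By \eqref{eq:padic}, the denominators satisfy
\begin{equation}\label{eq:denoms}
\psi(j)\le\log q_j\le\psi(j)+\log j!,
\end{equation}
where
\[
\psi(t)=\sum_{p\in P}\big(v_p(m)-t\,v_p(Mw)\big)_+\log p.
\]

We now find many $j$ for which $\omega_j$ is small. The function $\psi$ is continuous, convex and non-increasing, with $\psi(0)=L$ and $\psi(k)=0$. Let $t_0$ solve $\psi(t_0)=t_0h$. For $t\le k/4$,
\[
\psi(t)\ge\phi(t)-2th>(k-1)h-2th\ge th,
\]
so $t_0>k/4$. The slopes of $\psi$ are at most $\mu+2h$ in absolute value. By convexity, those to the right of $t_0$ are also at most $L/t_0$ in absolute value. Set
\[
\Lambda=\frac{t_0h}{2\min(\mu+2h,\,L/t_0)}.
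\]
Then $t_0h/2\le\psi(t)\le t_0h$ on $[t_0,t_0+\Lambda]$. In particular this interval lies inside $(k/4,k)$. By \eqref{eq:sizes},
\[
\Lambda\ge\frac{kh}{16(\mu+h)}\ge\frac{Lh}{16(\mu+h)^2}\ge1,
\qquad
\Lambda\ge\frac{t_0^2h}{2L}\ge\frac{\kappa k}{16}.
\]
So the interval contains at least $\Lambda/2\ge\kappa k/32$ integers $j$. For each of them, \eqref{eq:denoms} and $j!\le k^j\le Y^{j/2}$ give $Y^{k/8}\le q_j\le Y^{3j/2}$. Hence $\omega_j\le2Y^{-k/16}$ for these $j$, and
\[
\prod_{j=1}^k\omega_j\le2^kY^{-\kappa k^2/512}.
\]

Finally take $\ell=\lceil k\log(1024/\kappa)\rceil$, so that $k^2\exp(-\ell/k)\le\kappa k^2/1024$. Lemma \ref{lem:double} gives $T\ll Y^{-\kappa k^2/(4096s^2)}$ with $s\le2k^2\log(1024/\kappa)$. This proves \eqref{eq:master}.\qed

\subsection{Proof of Corollary \ref{cor:fixed}}
For $N\le m$, condition \eqref{eq:hyp} fails only when $N$ is bounded in terms of $b$ and $P$. This gives the first assertion, and the second when $N\le m$. If $N>m$, cut the sum into blocks of lengths between $\lfloor m/2\rfloor$ and $m$. Each block is a sum of the same type, with a new numerator coprime to $m$.\qed

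\subsection{Optimality of the range}\label{sec:sharp}
Take $P=\{3\}$, $b=1+3^t$ and $m=3^{tK}$, so that $M=3^t$ and $m=M^K$. For $n\le N$ and $N\ge2$,
\[
\frac{b^n}m\equiv\sum_{j<K}\binom njM^{j-K}\pmod 1,\qquad
0\le\sum_{j<K}\binom njM^{j-K}\le\frac{2N^{K-1}}M.
\]
Hence $S(1,m,N)=N(1+O(M^{-1/2}))$ whenever $N^K\le M^{1/2}$, that is, whenever
\[
\log N\le\frac{(\log M)^2}{2\log m}=\frac{\log m}{2K^2}.
\]
So the second term in \eqref{eq:hyp} can be reduced by at most a constant factor.

Now fix $\epsilon>0$ and let $m\to\infty$ with $100\le K\le(\log m)^{1/5-\epsilon}$. Then \eqref{eq:main2} gives $S(a,m,N)=o(N)$ throughout $10^4K^{-2}\log m\le\log N\le\log m$. For these pairs $(b,m)$, the value of $\log N$ at which cancellation begins is therefore determined up to a constant factor.

\section{The iterative step}\label{sec:iteration}

Theorem \ref{thm:Bourgain} needs information modulo every large divisor of the modulus. We show that one large factor is enough, if the distribution modulo that factor is nearly uniform. In this section implied constants may depend on $\theta$.

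\begin{prop}\label{prop:cofactor}
For each $0<\theta\le1$ there are $n\ge2$ and $\eta,\delta'>0$ such that the following holds. Let $m=m_1m_2$ with $\gcd(m_1,m_2)=1$ and $m_1\ge m^\theta$. Let $U$ be a random integer with
\begin{equation}\label{eq:spread}
\Pr(U\equiv z\bmod d)\le m^\eta/d\qquad\text{for all $z$ and all }d\mid m_1.
\end{equation}
If $U_1,\dots,U_n$ are independent copies of $U$ and $\gcd(a,m)=1$, then
\[
\E\,e(aU_1\cdots U_n/m)\ll m^{-\delta'}.
\]
If $\theta>1/2$, one may take $n=2$.
\end{prop}

\begin{proof}
The last assertion follows from \eqref{eq:bilinear}, with $\eta=\delta'=(2\theta-1)/4$.

In general let $\gamma=\theta/16$, take $\epsilon,\delta,\nu$ from Theorem \ref{thm:Bourgain}, and put
\[
\rho=\epsilon\theta/4,\qquad J=\lfloor2/\rho\rfloor+1,\qquad n=J\nu,\qquad\eta=\rho\theta/(24n).
\]
Since $m_1$ has $O(m^\eta)$ divisors, \eqref{eq:spread} gives
\begin{equation}\label{eq:gcd}
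\Pr\big(\gcd(U,m_1)>m^{3\eta}\big)\ll m^{-\eta}.
\end{equation}

For $\xi\in m^{-1}\Z$, write the reduced denominator of $\xi$ as $q(\xi)=q_1(\xi)q_2(\xi)$ with $q_i(\xi)\mid m_i$. Call $\xi$ \emph{admissible} if
\[
q_1(\xi)\ge\big(m\,q_2(\xi)\big)^{\theta/2}.
\]
Let $B_j$ be the maximum of $|\E\,e(\xi U_1\cdots U_{j\nu})|$ over admissible $\xi$ with $q_2(\xi)<m^{j\rho/2}$. There are no such $\xi$ when $j=0$, and we set $B_0=0$. The fraction $a/m$ is admissible and $J\rho/2>1$. It therefore suffices to show that, for some $\delta_1=\delta_1(\theta)>0$,
\begin{equation}\label{eq:recursion}
B_{j+1}\ll m^{-\delta_1}+B_j^{1/2}\qquad(0\le j<J).
\end{equation}

Fix an admissible $\xi$ with $q_2(\xi)<m^{(j+1)\rho/2}$. We partition the support of $U$ greedily. Suppose that for some $d\mid q(\xi)$ with $d>m^\rho$, the values not yet removed that lie in some class modulo $d$ have total probability at least $d^{-2\gamma}$. Remove these values, and call them a \emph{cell} with modulus $d$. Repeat as long as possible, and let $R$ be the set that remains.

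Put $W=U_{\nu+1}\cdots U_{(j+1)\nu}$. We split $\E\,e(\xi WU_1\cdots U_\nu)$ according to which of $U_1,\dots,U_\nu$, if any, is the first to lie outside $R$.

\begin{proof}[The case in which all of $U_1,\dots,U_\nu$ lie in $R$]
\renewcommand{\qedsymbol}{}
If $\Pr(U\in R)<m^{-\gamma\rho}$, this case contributes at most $m^{-\gamma\rho}$. Otherwise, conditionally on $U\in R$, each class modulo a divisor $d>m^\rho$ of $q(\xi)$ has probability less than $d^{-2\gamma}m^{\gamma\rho}<d^{-\gamma}$. By \eqref{eq:gcd}, outside an event of probability $O(m^{-\eta})$ we have
\[
q(\xi W)\ge m^{\theta/2-3n\eta}\ge m^{\theta/4}.
\]
For such $W$ we have $q(\xi W)\mid q(\xi)$ and $q(\xi W)^\epsilon\ge m^\rho$, so Theorem \ref{thm:Bourgain} applies modulo $q(\xi W)$. The contribution is $O(m^{-\eta}+m^{-\delta\theta/4})$.
\end{proof}

\begin{proof}[The case in which $U_i$ is the first outside $R$]
\renewcommand{\qedsymbol}{}
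Let $\mathcal C$ be a cell with modulus $d=d_1d_2$, where $d_1\mid m_1$ and $d_2\mid m_2$. Let $U',U''$ be new independent variables, distributed as $U$ conditioned on $\mathcal C$. By the triangle inequality and Cauchy--Schwarz, the part with $U_i\in\mathcal C$ is at most
\begin{equation}\label{eq:cell}
\Pr(U\in\mathcal C)\,\big(\E\,e(\xi'W)\big)^{1/2},\qquad
\xi'=\xi\,(U'-U'')\prod_{l\le\nu,\ l\ne i}U_l,
\end{equation}
in absolute value.

By \eqref{eq:spread} we have $d^{-2\gamma}\le m^\eta/d_1$. Thus $d_1\le d^{\eta/\rho+2\gamma}\le d^{1/2}$ and $d_2\ge d^{1/2}$. Since $d_2$ divides both $q_2(\xi)$ and $U'-U''$,
\[
q_2(\xi')\le q_2(\xi)\,d^{-1/2}<m^{j\rho/2}.
\]
On the other hand, each $f\mid m_1$ divides $U'-U''$ with probability at most $d^{2\gamma}m^\eta/f$. As in \eqref{eq:gcd}, it follows that $\gcd(U'-U'',m_1)\le d^{2\gamma}m^{3\eta}$ with probability $1-O(m^{-\eta})$. Together with \eqref{eq:gcd}, this shows that with probability $1-O(m^{-\eta})$,
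\[
q_1(\xi')\ge q_1(\xi)\,d^{-2\gamma}m^{-3\nu\eta}\ge q_1(\xi)\,d^{-\theta/4}\ge\big(m\,q_2(\xi')\big)^{\theta/2}.
\]
In that event $\xi'$ is admissible. As $\xi'$ is independent of $W$, the expectation in \eqref{eq:cell} is at most $B_j+O(m^{-\eta})$.
\end{proof}

Summing over the cells and over $i\le\nu$ gives \eqref{eq:recursion}.
\end{proof}

\section{General moduli}\label{sec:general}

\subsection{Proof of Theorem \ref{thm:cofactor}}
We first build a variable satisfying \eqref{eq:spread} from few powers of $b$.

\begin{lem}\label{lem:spread}
Let $m_1\in\NP$ and $k\ge2$. Put
\[
w=\prod_{p\in P}p^{\lceil v_p(m_1)/k\rceil},\qquad q=Mw,\qquad s=k\lceil2k\log k\rceil.
\]
Let $V=b^{\tau wx}$, with $x$ uniform on $\{1,\dots,q\}$. Then for all $z$ and all $d\mid m_1$,
\[
\Pr\big(V^{(s)}\equiv z\bmod d\big)\le\exp\big(O(k^3\log^2k)\big)\,q^2/d.
\]
\end{lem}

\begin{proof}
By \eqref{eq:padic}, $b^{\tau w}=1+u$, where $u/q$ is an integer coprime to $q$. The binomial theorem gives
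\[
V^{(s)}\equiv\sum_{j=1}^ku^jZ_j\pmod{q^{k+1}},\qquad
Z=\left(\binom x1,\dots,\binom xk\right)^{(s)}.
\]
The polynomials $\binom x1,\dots,\binom xk$ have the same span as $x,\dots,x^k$. So by Theorem \ref{thm:VMVT}, each value of $Z$ has probability at most
\[
q^{-2s}J_{s,k}(q)\le(2s)^{C_1ks}q^{1-k(k+1)/2}.
\]

Since $|Z_j|\le sq^j$, the range of $Z$ is covered by at most $(3s)^kq^{k(k-1)/2}$ boxes, each a product of $k$ sets of $q$ consecutive integers. On such a box the map $Z\mapsto\sum u^jZ_j\bmod q^{k+1}$ is injective, as one sees from the first coordinate in which two vectors differ. Also $d\mid q^{k+1}$. Hence at most $q^{k+1}/d$ points of each box give the class $z$ modulo $d$. Multiplying the three bounds proves the lemma.
\end{proof}

Take $n,\eta,\delta'$ from Proposition \ref{prop:cofactor}, and let implied constants depend on $\theta$. Put $C_0=14+12/\eta$ and suppose that $M^{C_0}\le N\le m$. Apply Lemma \ref{lem:spread} with $m_1$ the $P$-part of $m$ and $k=\lceil C_0r\rceil$. Then $q\le MQ\,m^{1/k}\le N^{3/C_0}$, so $q^2\le m^{\eta/2}$. We claim that
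\begin{equation}\label{eq:general}
\frac{|S(a,m,N)|}N\ll m^{-\delta'/(2s)^n}+N^{-1/2}.
\end{equation}

If the exponential factor in Lemma \ref{lem:spread} exceeds $m^{\eta/2}$, then $\log m\ll s^2$ and \eqref{eq:general} is trivial. Otherwise $U=V^{(s)}$ satisfies \eqref{eq:spread}. Use \eqref{eq:shift} with the shift $\tau w(x_1+\dots+x_n)$, where the $x_i$ are independent and uniform on $\{1,\dots,q\}$. This shift is at most $2nQq^2\ll N^{1/2}$. Each term in \eqref{eq:shift} then has the form $|\E\,e(a'V_1\cdots V_n/m)|$ with $\gcd(a',m)=1$. Lemma \ref{lem:holder} and Proposition \ref{prop:cofactor} give \eqref{eq:general}.

Since $s\ll r^2\log2r$ and $m=N^r$, the theorem follows with $A=3n$. When $\theta>1/2$ we take $n=2$, and $r/s^2\gg r^{-3}(\log 2r)^{-2}$.\qed

\begin{rem}\label{rem:factorial}
Fix $b$, let $m$ be the largest divisor of $k!$ coprime to $b$, and let $P$ consist of the primes $p\le k^{1/4}$ not dividing $b$. By the theorems of Legendre and Mertens, the $P$-part of $m$ is $m^{1/4+o(1)}$. Since $v_p(M)\le v_p(b^{2(p-1)}-1)+v_p(\tau)$, we have $\log M\ll_b k^{1/2}$. So there is an absolute $\delta>0$ such that $S(a,m,N)=o(N)$ for $(\log m)^{1-\delta}\le\log N\le\log m$.
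\end{rem}

\subsection{Proof of Theorem \ref{thm:typical}}
Let $X$ be large in terms of $b$, let $L=\log X$, and consider $X<m\le2X$. Let $m_0$ be the part of $m$ composed of primes up to $y=\exp(L^{19/20})$. We have
\[
\sum_m\log m_0\le2X\sum_{p\le y}\frac{\log p}{p-1}\ll XL^{19/20}.
\]
So after discarding $o(X)$ values of $m$ we may assume $m_0\le X^{1/10}$.

For each integer $s\in[L^{1/10},L^{3/5}]$ put $Y=\lceil X^{2/s}\rceil$, so that $s^2\le Y\le\exp(3L^{9/10})$. Let $V=b^{sx}$ with $x$ uniform on $\{1,\dots,Y\}$, and let $U=V^{(s)}$. As $b^s>s$, a sum of $s$ powers of $b^s$ determines its summands up to order. Hence
\[
\Pr(U=0)\le s!\,Y^{-s}\le Y^{-s/2}\le1/X.
\]
A non-zero value of $U$ has absolute value at most $sb^{sY}$, so it has at most $Y^2$ prime factors. The quotient $m/m_0$ is a product of at most $2L^{1/20}$ primes. Therefore a non-zero value of $U$ is divisible by at most
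\[
X^{1/10}(Y^2+1)^{2L^{1/20}}\le X^{1/8}
\]
of our $m$. By Markov's inequality, $\Pr(m\mid U)\le2X^{-3/4}$ for all but $X^{7/8}$ of them. We discard these exceptions for every $s$, which removes $o(X)$ integers in all.

For any remaining $m$ and any $a'$ coprime to it, Lemma \ref{lem:holder} and \eqref{eq:bilinear} give
\[
\E\,e(a'V_1V_2/m)\ll X^{-1/(16s^2)}.
\]
The theorem is trivial if $\log N<\sqrt L$. Otherwise $s=\lceil10L/\log N\rceil$ is in the allowed range, and $2sY\ll N^{1/2}$. Applying \eqref{eq:shift} with the shift $s(x_1+x_2)$ completes the proof.\qed

\section{Applications}\label{sec:applications}

In this section $b$ and $P$ are fixed, and constants may depend on them and on $\theta$.

\subsection{Digits of rational numbers}
Let $1\le a<m$ with $\gcd(ab,m)=1$. For a string $\sigma$ of $k$ base-$b$ digits, let $\mathcal N_{a,m,\sigma}(N)$ count the positions $n\le N$ at which $\sigma$ begins in the expansion of $a/m$.

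\begin{thm}
Suppose that the $P$-part of $m$ is at least $m^\theta$ and that $2\le N\le\sqrt m$. Then there are $A=A(\theta)$ and $c>0$ such that
\[
\mathcal N_{a,m,\sigma}(N)=b^{-k}N+O\big(N^{1-c/r^A}\big).
\]
If $m\in\NP$, one may take $A=2$.
\end{thm}

\begin{proof}
We may assume that $N$ is large. For $1\le h\le m^{\theta/2}$, the reduced denominator of $ha/m$ lies in $[\sqrt m,m]$ and has $P$-part at least $m^{\theta/2}$. By Theorem \ref{thm:cofactor} or Corollary \ref{cor:fixed},
\[
\sum_{n=0}^{N-1}e(hab^n/m)\ll N/H,\qquad H=N^{c_1/r^A},
\]
for some $0<c_1\le\theta/2$. The Erd\H{o}s--Tur\'an inequality, with frequencies up to $H$, shows that the points $\{ab^n/m\}$, $0\le n<N$, have discrepancy $O(H^{-1/2})$. An occurrence of $\sigma$ corresponds to one of these points lying in a fixed interval of length $b^{-k}$.
\end{proof}

\subsection{Normal numbers}
The following construction goes back to Stoneham, Korobov, and Bailey and Crandall \cite{BC}. Vandehey \cite{Vandehey} needed $m_k-m_{k-1}$ to outgrow $\exp((1+\epsilon)\log c_k/\log\log c_k)$.

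\begin{thm}
Let $(c_k)$ and $(m_k)$ be strictly increasing sequences of positive integers with $c_k\in\NP$ and $c_k\mid c_{k+1}$. If $\log m_k/(\log c_k)^{2/3}\to\infty$, then $\alpha=\sum_{k\ge1}c_k^{-1}b^{-m_k}$ is normal in base $b$.
\end{thm}

For example, $\sum_k3^{-k}2^{-\lfloor\exp(k^{0.7})\rfloor}$ is normal in base $2$.

\begin{proof}
Write $\sum_{i\le k}b^{m_k-m_i}/c_i=a_k/c_k$. For $m_k\le n<m_{k+1}$,
\[
b^n\alpha=b^{n-m_k}a_k/c_k+O(1/c_{k+1}).
\]
If $p$ divides $c_k/c_{k-1}$, then $a_k\equiv1\pmod p$, so $p^{v_p(c_k)}$ divides the reduced denominator of $a_k/c_k$. Each prime power arises in this way for at most one $k$. So for a fixed integer $h\ne0$, the reduced denominator of $ha_k/c_k$ tends to infinity. It is also at most $c_k$.

Fix $\epsilon>0$ and take $B$ from Corollary \ref{cor:fixed}. For all large $k$ and all $J\ge 0$,
\[
\Big|\sum_{0\le j<J}e(ha_kb^j/c_k)\Big|\le\epsilon J+\exp\big(B(\log c_k)^{2/3}\big).
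\]
For $m_K\le N<m_{K+1}$, summing over the blocks gives
\[
\Big|\sum_{0\le n<N}e(hb^n\alpha)\Big|\le\epsilon N+K\exp\big(B(\log c_K)^{2/3}\big)+o(N).
\]
Since $c_K\ge2^{K-1}$, the middle term is $m_K^{o(1)}=o(N)$. By Weyl's criterion $(b^n\alpha)$ is uniformly distributed modulo $1$, so $\alpha$ is normal.
\end{proof}

\section{Further questions}\label{sec:questions}

For fixed $b$ and $P$, one expects cancellation for every $m\in\NP$ as soon as $N$ exceeds a power of $\log m$. We are far from this. Even for $b=2$ and $m=3^k$, our range is no wider than Korobov's.

Section \ref{sec:averaging} shows what would suffice for progress. Suppose that $V$ is supported on the powers $b^x$ with $0\le x\le\sqrt N$, and that $\Pr(m\mid V^{(s)})\le m^{-2/3}$. Then
\[
S(a,m,N)\ll Nm^{-1/(24s^2)}+\sqrt N.
\]
The proof of Theorem \ref{thm:typical} finds such a $V$ with $s\ll r$ for almost all $m$. Can one do the same for every $m\in\NP$? This would replace $2/3$ by $1/2$ in Corollary \ref{cor:fixed}. We also do not know whether $A$ in Theorem \ref{thm:cofactor} can be taken independent of $\theta$.

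\end{document}
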